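\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}^d}
\title{Missing Faces and Lower Bounds on the Size of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a $d$-cycle of a flag complex which is not a boundary has at least $2^{d+1}$ simplices, with equality only for an induced octahedral sphere. The dimension of the complex and the coefficient group are arbitrary. For complexes without large missing faces we prove the analogous sharp bound, given by joins of boundaries of simplices, in several cases.
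\end{abstract}

\section{Introduction}
Meshulam \cite{Meshulam} showed that a flag complex with nonzero $d$-th homology has at least as many faces, in each dimension, as the octahedral $d$-sphere. Nevo \cite{Nevo} placed this result in a hierarchy governed by the \emph{missing faces}, that is, the minimal non-faces. Write $d+1=qi+r$ with $1\le r\le i$, and let
$$S(i,d)=(\partial\sigma^i)^{*q}*\partial\sigma^r,\qquad\text{so that}\quad f_d(S(i,d))=(i+1)^q(r+1).$$
Nevo conjectured that $S(i,d)$ minimizes all face numbers among complexes with nonzero $d$-th homology and no missing face of dimension $>i$, and proved this when $i$ divides $d+1$. Goff, Klee and Novik \cite{GKN} proved it in general.

These theorems count the faces of the whole complex. Here we ask whether \emph{each} cycle carrying the homology must already be large. The earlier proofs do not show this, because they pass to a minimal subcomplex and so replace a given cycle by a homologous one, which may be bigger. Nor can the theorems be applied to the support of the cycle, which may have large missing faces. Filling in those missing faces preserves only the $i$-skeleton. Thus \cite{GKN} controls the faces of the support up to dimension $i$; in the flag case, its vertices and edges.

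All complexes below are finite, $d\ge1$, and chains have coefficients in an arbitrary abelian group. For a chain $z$, let $|z|$ be the number of simplices with nonzero coefficient. A cycle is \emph{essential} if it is not a boundary.

\begin{theorem}\label{thm:flag}
Let $z$ be an essential $d$-cycle of a flag complex $\Delta$. Then $|z|\ge 2^{d+1}$. If equality holds, then the support of $z$ is an induced subcomplex of $\Delta$ isomorphic to the octahedral sphere $S(1,d)$.
\end{theorem}

To our knowledge this statement is new. We expect that it extends to the whole hierarchy.

\begin{conjecture}\label{conj:main}
If $\Delta$ has no missing face of dimension $>i$, then every essential $d$-cycle $z$ of $\Delta$ satisfies $|z|\ge f_d(S(i,d))$.
\end{conjecture}

\begin{theorem}\label{thm:general}
Let $1\le i\le d+1$, let $\Delta$ have no missing face of dimension $>i$, and let $z$ be an essential $d$-cycle of $\Delta$. Then $|z|\ge f_d(S(i,d))$ in each of the following cases.

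(a) The missing faces of $\Delta$ of dimension $\ge2$ are pairwise disjoint.

(b) Some simplex of $z$ is a maximal face of $\Delta$, and $i$ divides $d+1$.

(c) No $(d+1)$-face of $\Delta$ contains more than $i+1$ simplices of $z$.

(d) The coefficient group is $\Z/2$ and $d\le 2i+1$.
\end{theorem}

The fundamental cycle of $S(i,d)$ shows that each case is sharp. Without the divisibility assumption in (b) we obtain $|z|\ge(i+1)^{(d+1)/i}$.

To prove Theorem \ref{thm:flag} and part (a) we leave the simplicial category. We give $\Delta$ the CAT(1) metric of Gromov \cite{Gromov} and Moussong \cite{Moussong}, and minimize volume among all cycles homologous to $z$, including those which cut across faces of higher dimension. The minimizer is then estimated by the classical first variation argument for minimal submanifolds of a sphere, see e.g.\ Choe and Gulliver \cite{ChoeGulliver}, with triangle comparison in place of a smooth metric.

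Athanasiadis \cite{Athanasiadis} proved that the graph of a flag $d$-pseudomanifold is $2d$-connected. Theorem \ref{thm:flag} gives an exponential counterpart in the \emph{dual graph}, whose vertices are the facets and whose edges are the ridges. A pseudomanifold is here a pure complex with connected dual graph in which every ridge lies in exactly two facets.

\begin{corollary}\label{cor:menger}
Let $a,b$ be nonadjacent vertices of a flag $d$-pseudomanifold, $d\ge2$. Then the dual graph contains $2^d$ edge-disjoint paths from the facets containing $a$ to the facets containing $b$.
\end{corollary}

Our results concern only the number of top-dimensional simplices of a cycle. They do not settle Nevo's finer conjectures \cite[Conjectures 1.4 and 1.5]{Nevo}, which take the number of vertices into account. Those follow for $i=1$ from Choi's proof of Gal's conjecture \cite{Choi}; see Novik and Zheng \cite{NZ} for bounds when $i\ge2$.

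Section \ref{sec:metric} contains the proofs of Theorem \ref{thm:general}(a), Theorem \ref{thm:flag} and Corollary \ref{cor:menger}. The remaining parts of Theorem \ref{thm:general} are proved in Section \ref{sec:comb}, which ends with an open problem.

\section{Around $S(1,d)$ and disjoint missing faces}\label{sec:metric}
The following elementary inequality is used in both sections.

\begin{lemma}\label{lem:product}
If $k_1+\dots+k_s=d+1$ with integers $0\le k_j\le i$, then $\prod_j(k_j+1)\ge f_d(S(i,d))$.
\end{lemma}
\begin{proof}
If $0<k\le k'<i$, replacing $k,k'$ by $k-1,k'+1$ decreases the product. When no such pair is left, the nonzero terms are $i,\dots,i,r$.
\end{proof}

For the rest of this section $\Delta$ is as in Theorem \ref{thm:general}(a). We call its missing faces of dimension $\ge2$ \emph{blocks}. A flag complex has none.

Choose unit vectors $e_v$ in a Euclidean space, one for each vertex, such that for $u\ne v$
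$$\langle e_u,e_v\rangle=\begin{cases}-1/(|F|-1)&\text{if $u,v$ lie in a common block $F$,}\\ 0&\text{otherwise.}\end{cases}$$
This is possible since the blocks are disjoint: each block becomes a regular simplex centered at the origin, in an orthogonal summand of its own. The vertex sets containing no block span the cones of a simplicial fan. Intersect the cones of the faces of $\Delta$ with the unit sphere. The result is a realization $Y$ of $\Delta$ by spherical simplices. Let $\dist$ be its intrinsic path metric. On each closed simplex, $\dist$ is the spherical distance.

\begin{lemma}\label{lem:volume}
Every $d$-simplex of $Y$ has volume at most $\vol(S^d)/f_d(S(i,d))$.
\end{lemma}
\begin{proof}
The ratio of this volume to $\vol(S^d)$ is the standard Gaussian measure of the corresponding cone in its linear span. That cone is an orthogonal product of rays and of cones spanned by proper subsets of blocks. So each factor is spanned by $k\le i$ unit vectors with a common inner product $c\in[-1/k,0]$.

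Such a factor is the cone over a regular simplex, and its generators make an angle $\alpha$ with its axis, where $\cos^2\alpha=(1+(k-1)c)/k$. Hence it grows as $c$ decreases. For $c=-1/k$ it is one of $k+1$ congruent cones which tile $\R^k$. Its measure is therefore at most $1/(k+1)$. Now apply Lemma \ref{lem:product}.
\end{proof}

\begin{lemma}\label{lem:cat}
The space $Y$ is CAT(1).
\end{lemma}
\begin{proof}
We use Moussong's lemma \cite{Moussong}, see also \cite[Appendix I]{Davis}. It applies to a piecewise spherical simplicial complex whose edges have length $\ge\pi/2$. Such a complex is CAT(1) if every set of pairwise adjacent vertices, whose matrix of cosines of edge lengths is positive definite, is a face.

In $Y$ this matrix is the Gram matrix of the vectors $e_v$. If it is positive definite, then the set contains no block. It contains no missing edge either, so it is a face.
\end{proof}

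Thus points of $Y$ at distance $<\pi$ are joined by a unique geodesic. Moreover, in a geodesic triangle of perimeter $<2\pi$, any two points are at most as far apart as the corresponding points of the triangle in $S^2$ with the same side lengths.

We need two standard facts on flat chains. See Fleming \cite{Fleming} for finite coefficient groups, and \cite{FF} and \cite[Sections 4.2 and 4.4]{Federer} for the homological theory. Let $G$ be a finite abelian group in which every nonzero element has norm $1$. Let $Y$ be a compact Lipschitz neighborhood retract in Euclidean space, as ours is, and let $\Hd$ be Hausdorff measure.
\begin{itemize}
\item[(F1)] A flat $d$-chain $T$ over $G$ of finite mass is carried by a countably $d$-rectifiable set $M$, and its mass is $\Hd(M)$. For a Lipschitz map $\Phi$, the mass of $\Phi_\#T$ is at most $\int_MJ\Phi\,d\Hd$, where $J\Phi$ is the Jacobian along $M$.
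\item[(F2)] The homology of the flat chains in $Y$ with finite mass and finite boundary mass is naturally isomorphic to $H_*(Y;G)$. Every class contains a cycle of least mass.
\end{itemize}

For $0<s<\pi$ put
$$I(s)=\int_s^\pi\sin^{d-1}t\,dt,\qquad \varphi(s)=\frac{I(s)}{\sin^{d-1}s},\qquad w(s)=1+d\,\varphi(s)\cot s.$$
Then
\begin{equation}\label{eq:ode}
\varphi'(s)=-1-(d-1)\varphi(s)\cot s\qquad\text{and}\qquad w(s)>0.
\end{equation}
The inequality is clear for $s\le\pi/2$. For $s>\pi/2$ it follows from
$$d\,I(s)\,|\cos s|<d\int_s^\pi\sin^{d-1}t\,|\cos t|\,dt=\sin^ds.$$
Note also that $\varphi(s)/\sin s\to1/d$ as $s\to\pi$.

\begin{proposition}\label{prop:mono}
Assume that $Y$ is connected. Let $T\ne0$ be a $d$-cycle of least mass in its homology class, carried by $M$. Let $\sigma$ be a closed simplex and $p\in\sigma$ a point where $M\cap\sigma$ has $d$-dimensional density $1$. Put $\rho=\dist(p,\cdot)$, and let $u\in[0,1]$ be the squared norm of the gradient of $\rho$ along $M$, which is defined almost everywhere. Then
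$$\Hd(M)\ \ge\ \vol(S^d)+\int_{M\cap\{0<\rho<\pi\}}(1-u)\,w(\rho)\,d\Hd.$$
\end{proposition}

Such $\sigma$ and $p$ always exist, since a rectifiable set of finite measure has density $1$ at almost all of its points.

\begin{proof}
Fix $0<\delta<\pi/2$ with $\Hd(M\cap\{\rho=\delta\})=0$. This excludes only countably many values. Define a continuous function
$$\lambda(s)=\begin{cases}\varphi(\delta)\sin s/\sin\delta&0\le s\le\delta,\\ \varphi(s)&\delta\le s<\pi,\\ 0&s\ge\pi.\end{cases}$$
Both $\lambda'$ and $\lambda/\sin$ are bounded on $(0,\pi)\setminus\{\delta\}$. For small $\varepsilon>0$ put $\psi(s)=s-\varepsilon\lambda(s)$, so that $0\le\psi(s)\le s$. Define $\Phi:Y\to Y$ as follows. If $\rho(x)<\pi$, then $\Phi(x)$ is the point at distance $\psi(\rho(x))$ from $p$ on the geodesic from $p$ to $x$. Otherwise $\Phi(x)=x$.

\emph{The map $\Phi$ is Lipschitz.} The same rule defines a self-map of $S^2$. In polar coordinates it stretches the radial and the angular direction by
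$$a=\psi'(\rho)\qquad\text{and}\qquad b=\sin\psi(\rho)/\sin\rho,$$
so it is Lipschitz. By triangle comparison, $\Phi$ satisfies the same Lipschitz bound for all pairs $x,y$ with $\rho(x)+\rho(y)+\dist(x,y)<2\pi$.

For any other pair, the triangle inequality gives $\pi-\rho(x)\le\dist(x,y)$, and likewise for $y$. Since $\lambda(s)\le C\max(\pi-s,0)$ for a constant $C$, each of the two points moves by at most $C\varepsilon\dist(x,y)$. So $\Phi$ is Lipschitz for $\dist$, and hence for the Euclidean metric, which is bi-Lipschitz equivalent to it.

Letting $\varepsilon$ decrease to $0$ gives a homotopy from $\Phi$ to the identity. By (F1), (F2) and the minimality of $T$,
\begin{equation}\label{eq:min}
\int_M(J\Phi-1)\,d\Hd\ge0.
\end{equation}

\emph{The Jacobian.} Almost everywhere on $M\cap\{\rho\ge\pi\}$ we have $J\Phi=1$. Up to a null set, the rest of $M$ is a countable union of Borel pieces with three properties: each lies in a $C^1$ submanifold of dimension $d$, each lies in one closed simplex of $Y$, and on each the maps $\rho$ and $\Phi$ agree with $C^1$ maps.

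Let $x$ be a density point of a piece, with $\rho(x)\ne0,\delta$, and let $\xi$ be a tangent vector at $x$. Write $\xi=\lim(y_n-x)/t_n$, with $y_n$ in the piece and $t_n\downarrow0$. Then $\dist(x,y_n)/t_n\to|\xi|$, and for large $n$ the triangle $p\,x\,y_n$ has perimeter $<2\pi$. Let $\alpha_n$ be the angle at $p$ of its comparison triangle. The form of the metric of $S^2$ in polar coordinates gives
$$\sin^2\rho(x)\cdot\alpha_n^2/t_n^2\ \longrightarrow\ |\xi|^2-d\rho(\xi)^2.$$
The points $\Phi(x)$ and $\Phi(y_n)$ lie on the two sides at $p$, at distances $\psi(\rho(x))$ and $\psi(\rho(y_n))$ from $p$. Their Euclidean distance is at most their distance in $Y$, and so at most that of their comparison points. Passing to the limit,
$$|D\Phi(\xi)|^2\le a^2\,d\rho(\xi)^2+b^2\big(|\xi|^2-d\rho(\xi)^2\big).$$
The quadratic form on the right has the eigenvalue $a^2u+b^2(1-u)$ once and the eigenvalue $b^2$ a further $d-1$ times. Also $a=1-\varepsilon\lambda'(\rho)$ and $b=1-\varepsilon\lambda(\rho)\cot\rho+O(\varepsilon^2)$. Hence
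$$J\Phi\le b^{d-1}\sqrt{a^2u+b^2(1-u)}=1-\varepsilon Q+O(\varepsilon^2)$$
uniformly in $x$, where $Q=(d-u)\lambda(\rho)\cot\rho+u\lambda'(\rho)$. Dividing (\ref{eq:min}) by $\varepsilon$ and letting $\varepsilon\to0$, we get
$$\int_{M\cap\{\rho<\pi\}}Q\,d\Hd\le0.$$

\emph{Conclusion.} For $\rho<\delta$ we have $Q=d\,I(\delta)\cos\rho/\sin^d\delta$. For $\delta<\rho<\pi$, equation (\ref{eq:ode}) gives $Q=-1+(1-u)w(\rho)$. Therefore
$$\Hd(M)\ge\frac{d\,I(\delta)\cos\delta}{\sin^d\delta}\,\Hd(M\cap\{\rho<\delta\})+\int_{M\cap\{\delta<\rho<\pi\}}(1-u)w(\rho)\,d\Hd.$$
Let $\delta\to0$, and let $\omega_d$ be the volume of the unit $d$-ball. By the choice of $p$, the lower limit of the first term is at least
$$d\,\omega_d\,I(0)=\vol(S^{d-1})\int_0^\pi\sin^{d-1}t\,dt=\vol(S^d).$$
The second term converges monotonically to the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
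We first reduce to finite coefficients. Replace the coefficient group by the subgroup $G'$ generated by the coefficients of $z$. The cycle remains essential, so it is nonzero in the finitely generated group $C_d(\Delta;G')/\partial C_{d+1}(\Delta;G')$. It is then nonzero in this group modulo $\nu$, for some positive integer $\nu$. Thus the reduction of $z$ is essential over the finite group $G=G'/\nu G'$, and its support is contained in that of $z$.

We may also assume that $\Delta$ is connected, by keeping a component in which $z$ is essential. By (F2) the class of $z$ contains a cycle of least mass, which is nonzero. Let $M$ carry it. Lemma \ref{lem:volume} and Proposition \ref{prop:mono} give
\begin{equation}\label{eq:chain}
|z|\,\frac{\vol(S^d)}{f_d(S(i,d))}\ \ge\ \operatorname{mass}(z)\ \ge\ \Hd(M)\ \ge\ \vol(S^d),
\end{equation}
as required.
\end{proof}

If $\sigma$ is a simplex of a cycle $z$ and $v\in\sigma$, then $\partial z=0$ forces another simplex of $z$ to contain $\sigma\setminus\{v\}$. We call its vertex outside $\sigma$ a \emph{flip} of $v$ in $\sigma$.

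\begin{proof}[Proof of Theorem \ref{thm:flag}]
The inequality is the case $i=1$ of Theorem \ref{thm:general}(a). Suppose that $|z|=2^{d+1}$. Then the reductions above do not change the support, and equality holds throughout (\ref{eq:chain}). So $z$ itself has least mass. Take $p$ in the interior of a simplex $\sigma$ of $z$. As $w>0$, Proposition \ref{prop:mono} shows that $u=1$ almost everywhere on the part of the support where $\rho<\pi$.

We claim that a flip $v'$ of $v$ in $\sigma$ is never adjacent to $v$. Otherwise $\sigma\cup\{v'\}$ is a face, by flagness. On the simplex $\sigma'=(\sigma\setminus\{v\})\cup\{v'\}$ the function $\rho$ is then the spherical distance from $p$, and is at most $\pi/2$. Since $p$ is not in the linear span of $\sigma'$, we get $u<1$ on $\sigma'$, a contradiction.

Next, every face $\tau$ of the support lies in at least $2^{d+1-|\tau|}$ simplices of $z$. This follows by descending induction on $|\tau|$. Indeed, choose a simplex $\sigma\supsetneq\tau$ of $z$, a vertex $v\in\sigma\setminus\tau$ and a flip $v'$. By the claim, no simplex contains both $\tau\cup\{v\}$ and $\tau\cup\{v'\}$.

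In particular each vertex of the support lies in at least $2^d$ simplices, so by double counting there are at most $2(d+1)$ vertices. Fix $\sigma$, and a flip $v'$ for each $v\in\sigma$. These flips are distinct, because $v$ is the only non-neighbor of $v'$ in $\sigma$. So the vertex set of the support is the union of $d+1$ missing edges $\{v,v'\}$. The subcomplex induced on it is contained in the octahedral sphere on these pairs, and $z$ uses all $2^{d+1}$ facets of that sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:menger}]
Let $B$ be a set of facets which includes all those containing $a$ and none containing $b$. View $B$ as a chain over $\Z/2$. By Menger's theorem it suffices to show that $|\partial B|\ge2^d$.

The $(d-1)$-cycle $\partial B$ lies in the flag complex obtained by deleting $a$ and $b$. Suppose that it bounds a chain $B'$ there. Then $B+B'$ is a $d$-cycle which contains the facets at $a$ and none of those at $b$. This is impossible, as the dual graph is connected. So $\partial B$ is essential, and Theorem \ref{thm:flag} applies.
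\end{proof}

\section{Around $S(i,d)$}\label{sec:comb}
When missing faces overlap, the metric of Section \ref{sec:metric} is not available. For part (b) we use instead a probability measure which gives the same weight to all facets of $S(i,d)$, however the vertices of one facet are divided among the factors.

\begin{proposition}\label{prop:maximal}
Let $\Delta$ have no missing face of dimension $>i$, and let $z$ be a $d$-cycle with a simplex $\sigma$ which is a maximal face of $\Delta$. Then for every real $y>0$,
$$\sum_{\tau}y^{|\tau\setminus\sigma|}\ \ge\ (1+iy)^{(d+1)/i},$$
where $\tau$ runs over the simplices of $z$.
\end{proposition}
\begin{proof}
For each vertex $u\notin\sigma$, the set $\sigma\cup\{u\}$ contains a missing face $R_u\cup\{u\}$, with $R_u\subseteq\sigma$ and $1\le|R_u|\le i$. Map $\Delta$ to $\R^\sigma$, linearly on each face, by sending $v\in\sigma$ to the basis vector $e_v$ and $u\notin\sigma$ to $-\sum_{v\in R_u}e_v$.

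A face containing $u$ misses a vertex of $R_u$. Hence the image of any point outside $\sigma$ has a negative coordinate. After radial projection we obtain a map $\Delta\to S^d$ under which the open positive orthant is covered exactly once, by $\sigma$. So $z$ maps to a nonzero homology class, and its support maps onto $S^d$. In other words, the cones spanned by the images of the simplices of $z$ cover $\R^\sigma$. They are closed and finite in number, so the full-dimensional ones already cover.

Let $p=(1+iy)^{-1/i}$, and let $t_v$, $v\in\sigma$, be independent and uniform in $[0,1]$. Define a random point $x\in\R^\sigma$ as follows. If $t_v\le p$ put $x_v=1$. Otherwise put $x_v=-2^j$, where $t_v$ is the $j$-th smallest of the $d+1$ variables.

Let $\tau$ be a simplex of $z$ with a full-dimensional cone. Write $U=\tau\setminus\sigma$, $K=\sigma\setminus\tau$ and $k=|U|=|K|$. We show that $x$ lies in this cone with probability at most $p^{d+1}y^k$. Summing over $\tau$ then proves the proposition.

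The determinant of the generators is nonzero, so there is a bijection $\beta:U\to K$ with $\beta(u)\in R_u$. Suppose that $x$ lies in the cone, with coefficient $c_u\ge0$ at the image of $u\in U$. Then
$$-x_v=\sum_{u:\,v\in R_u}c_u\quad(v\in K),\qquad -x_v\le\sum_{u:\,v\in R_u}c_u\quad(v\in\sigma\setminus K).$$
The equations give $t_v>p$ for $v\in K$, and $c_u\le|x_{\beta(u)}|$.

Now let $v\in\sigma\setminus K$ have $t_v>p$. Then $|x_v|\le\sum_{u:\,v\in R_u}|x_{\beta(u)}|$. All of these numbers are distinct powers of two, so $t_v<t_{\beta(u)}$ for some $u$ with $v\in R_u$. Consequently every $v\in\sigma\setminus K$, whether or not $t_v>p$, satisfies
$$t_v\le p\prod_{u\in U:\,v\in R_u}\frac{t_{\beta(u)}}p.$$
Each $R_u$ has at most $i-1$ elements outside $K$. Integrating first over the variables outside $K$, we bound the probability by
$$p^{d+1-k}\left(\int_p^1(t/p)^{i-1}\,dt\right)^k=p^{d+1}\left(\frac{p^{-i}-1}{i}\right)^k=p^{d+1}y^k.\qedhere$$
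\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Take $y=1$ in Proposition \ref{prop:maximal}. This gives $|z|\ge(i+1)^{(d+1)/i}$, which equals $f_d(S(i,d))$ when $i$ divides $d+1$.
\end{proof}

For part (c) we count local minima of a random linear function, in the spirit of the sink-counting argument of Kalai \cite{Kalai}.

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
For each simplex $\sigma$ of $z$ choose one flip for each of its vertices. Partition $\sigma$ into classes according to the chosen flip.

Let $C$ be a class with flip $u$. Then $z$ contains the $|C|+1$ simplices obtained from $\sigma\cup\{u\}$ by omitting one element of $C\cup\{u\}$. If $|C|>i$, every subset of $\sigma\cup\{u\}$ with at most $i+1$ elements lies in one of them. Then $\sigma\cup\{u\}$ is a face of $\Delta$ containing more than $i+1$ simplices of $z$, against the hypothesis. So $|C|\le i$.

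Give the vertices of $\Delta$ independent uniform weights in $[0,1]$. Call $\sigma$ \emph{stable} if the flip of each class is heavier than all the members of that class. The sets $C\cup\{u\}$ belonging to $\sigma$ are disjoint, so $\sigma$ is stable with probability $\prod_C(|C|+1)^{-1}$. By Lemma \ref{lem:product} this is at most $1/f_d(S(i,d))$. Almost surely the simplex of $z$ with least total weight is stable. Hence $|z|\ge f_d(S(i,d))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(d)]
We may assume that $|z|$ is least in the homology class of $z$. Then adding the boundary of a $(d+1)$-face cannot decrease $|z|$. So such a face contains at most $\lfloor(d+2)/2\rfloor\le i+1$ simplices of $z$, and part (c) applies.
\end{proof}

Over $\Z/2$, the first case of Conjecture \ref{conj:main} left open is thus $i=2$, $d=6$. In the flag case the support of an essential cycle now satisfies the octahedral bound in dimensions $0$, $1$ and $d$, which suggests the following.

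\begin{problem}
Show that the support of an essential $d$-cycle of a flag complex has at least $2^{j+1}\binom{d+1}{j+1}$ faces of dimension $j$, also for $1<j<d$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{Athanasiadis} C.~A. Athanasiadis, \emph{Some combinatorial properties of flag simplicial pseudomanifolds and spheres}, Ark. Mat. \textbf{49} (2011), 17--29.
\bibitem{ChoeGulliver} J. Choe and R. Gulliver, \emph{Isoperimetric inequalities on minimal submanifolds of space forms}, Manuscripta Math. \textbf{77} (1992), 169--189.
\bibitem{Choi} S. Choi, \emph{Singer vanishing and Gal's conjecture}, preprint, arXiv:2612.19833 (2026).
\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.
\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{FF} H. Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.
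\bibitem{Fleming} W.~H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.
\bibitem{GKN} M. Goff, S. Klee and I. Novik, \emph{Balanced complexes and complexes without large missing faces}, Ark. Mat. \textbf{49} (2011), 335--350.
\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, Essays in group theory, Springer, 1987, 75--263.
\bibitem{Kalai} G. Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.
\bibitem{Meshulam} R. Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.
\bibitem{Moussong} G. Moussong, \emph{Hyperbolic Coxeter groups}, Ph.D. thesis, The Ohio State University, 1988.
\bibitem{Nevo} E. Nevo, \emph{Remarks on missing faces and generalized lower bounds on face numbers}, Electron. J. Combin. \textbf{16} (2009), no.~2; arXiv:0810.5487.
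\bibitem{NZ} I. Novik and H. Zheng, \emph{Lower bounds on the $g$-numbers of spheres without large missing faces}, preprint, arXiv:2604.16905 (2026).
\end{thebibliography}
\end{document}
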